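\documentclass{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\lomegaone}{\mathcal{L}_{\omega_1,\omega}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Triangle-free colorings and the Hanf number\\ for Scott sentences of computable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of S-D.\ Friedman, Goncharov, Knight and Souldatos proved that the Scott sentences of computable structures have Hanf number $\beth_{\ck}$, as do those of hyperarithmetical structures. We give a short proof. The computable structure whose Scott sentence characterizes $\beth_\alpha$ is written down directly. It consists of $\alpha$ copies of a single edge-coloring without monochromatic triangles, placed over a countable base, and each copy uses the points below it as colors.
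\end{abstract}

\section{Introduction}

A \emph{Scott sentence} for a countable structure $\A$ is a sentence of $\lomegaone$ that has $\A$ as its only countable model, up to isomorphism. By a theorem of Scott \cite{S}, there is one whenever the vocabulary is countable. We work with computable vocabularies. A structure whose universe is contained in $\omega$ is called \emph{computable}, or \emph{hyperarithmetical}, when its atomic diagram is. We write $\ck$ for the supremum of the computable ordinals.

\begin{defn}
A set $S$ of sentences has \emph{Hanf number} $\kappa$ if $\kappa$ is the least infinite cardinal with this property: a member of $S$ with models of every infinite size below $\kappa$ has models of every infinite size. A sentence \emph{characterizes} $\kappa$ if it has a model of size $\kappa$ and no larger model.
\end{defn}

Our purpose is to give a simpler proof of the following result of \cite{GKS}.

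\begin{thm}[Goncharov, Knight, Souldatos]\label{Hanf}
The set of Scott sentences of computable structures has Hanf number $\beth_{\ck}$. So does the set of Scott sentences of hyperarithmetical structures.
\end{thm}

There are two inequalities to prove. Section 2 gives the upper bound. The argument in \cite{GKS} is a brief reduction to a theorem of Morley and Barwise, and we follow it, except that we do not need its appeal to a theorem of Ressayre. Section 3 gives the lower bound, by finding, for each $\alpha<\ck$, a computable structure whose Scott sentence characterizes $\beth_\alpha$. Most of the work in \cite{GKS} goes into this half, and here our proof is different.

Scott sentences characterizing beth numbers go back to Malitz \cite{M}, who assumed GCH, and Baumgartner \cite{B}, who removed that assumption. The computable examples in \cite{GKS} come from an effective version of Fra\"{i}ss\'{e}'s theorem, applied repeatedly in a recursion on ordinal notations, with separate constructions at successors and limits. The successor step depends on an amalgamation lemma and a construction of large models due to Souldatos \cite{So}. It colors the edges of a complete graph by elements of a linear order, so that in each triangle two colors agree and the third is greater. Each stage must therefore also produce a dense order, with a long cofinal sequence in some model, for use at the next stage.

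Souldatos's bound on the size of such a graph uses only the absence of monochromatic triangles. We make this the sole constraint. The colors then need no structure at all, so the levels can be colored independently of one another, and limit levels are treated just like the rest. One explicit formula (Lemma \ref{Rich}) supplies both the computable structure and the largest model of its Scott sentence. We need no Fra\"{i}ss\'{e} theory, auxiliary orders, or recursion on notations.

The rest of this section collects the logical background and the facts about colorings.

\subsection{Facts from infinitary logic}

We use three classical results, for which see \cite{K}. The first is the downward L\"{o}wenheim--Skolem Theorem: a sentence of $\lomegaone$ with a model of size $\lambda$ has models of all infinite sizes below $\lambda$. In particular, an implication between such sentences is valid if it holds in all countable structures. The second, due to Scott \cite{S}, is that in a countable structure the automorphism orbit of each tuple is defined by a formula of $\lomegaone$ without parameters. The third is the following.

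\begin{thm}[Morley, Barwise]\label{MB}
Let $\psi$ be a sentence of $\lomegaone$ belonging to a countable admissible set of ordinal height $\gamma$. If $\psi$ has a model of size $\beth_\alpha$ for each $\alpha<\gamma$, then $\psi$ has models of every infinite size.
\end{thm}

We apply this only to the admissible set $L_{\ck}$. Its height is $\ck$, and every hyperarithmetical subset of $\omega$ belongs to it.

\subsection{Triangle-free colorings}

Let $[X]^2$ be the set of two-element subsets of $X$. A coloring $f:[X]^2\to C$ is \emph{triangle-free} if there are no distinct $x,y,z$ with $f(x,y)=f(x,z)=f(y,z)$. The next statement is an easy case of the Erd\H{o}s--Rado Theorem \cite{ER}. We recall the standard argument.

\begin{thm}[Erd\H{o}s, Rado]\label{ER}
If $f:[X]^2\to C$ is triangle-free and $|C|=\kappa$ is infinite, then $|X|\le 2^\kappa$.
\end{thm}

\begin{proof}
Well-order $X$. Given $x\in X$, recursively let $x_\xi$ be the least point not yet chosen such that $f(x_\eta,x_\xi)=f(x_\eta,x)$ for all $\eta<\xi$, and stop when $x_\xi=x$. The resulting sequence of colors $(f(x_\eta,x))_{\eta<\xi}$ determines all of the chosen points, including $x$. It has no repetitions, since $f$ is triangle-free, so $\xi<\kappa^+$. There are at most $\kappa^+\cdot\kappa^\kappa=2^\kappa$ such sequences.
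\end{proof}

\begin{defn}
Let $f:[X]^2\to C$. A \emph{request} is a finite partial function $p$ from $X$ to $C$.
\begin{enumerate}
\item The request $p$ is \emph{legal} if no distinct $y,z\in\dom(p)$ satisfy $p(y)=p(z)=f(y,z)$.
\item A point $x\in X\setminus\dom(p)$ \emph{realizes} $p$ if $f(x,y)=p(y)$ for all $y\in\dom(p)$.
\item The coloring $f$ is \emph{rich} if it is triangle-free and every legal request is realized.
\end{enumerate}
\end{defn}

Richness is the usual extension property for the class of finite triangle-free colorings. For countably many colors, this class and the bound $2^{\aleph_0}$ are discussed by Barto\v{s} and Kubi\'{s} \cite[Section 5.4]{BK}. To obtain rich colorings, we start with a classical triangle-free coloring and meet the requests in $\omega$ rounds, as in a standard closing-off argument. The point is to give each round its own copy of the colors.

\begin{lem}\label{Rich}\
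\begin{enumerate}
\item There is a computable rich coloring $[\omega]^2\to\omega$.
\item For each infinite $\kappa$, there is a rich coloring $[X]^2\to C$ with $|X|=2^\kappa$ and $|C|=\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $X=K=\omega$ and $d(x,y)=\min\{x,y\}$. For (2), let $K=\kappa$, let $X$ be the set of functions $\kappa\to\{0,1\}$, and let $d(x,y)$ be the first place where $x$ and $y$ differ. In both cases, $d:[X]^2\to K$ is triangle-free.

Put $C=\omega\times K$, and partition $X$ into sets $X_n$, for $n\in\omega$, each of size $|X|$. Say that the points of $X_n$ and the colors in $\{n\}\times K$ have \emph{rank} $n$. There are only $|X|$ requests, so we can list those involving only points and colors of rank less than $n$ as $(p_x)_{x\in X_n}$, with repetitions allowed. (The empty request is always among them.) We define $f:[X]^2\to C$ by recursion on the larger rank of the two points. If $x$ has rank $n$ and $y\neq x$ has rank at most $n$, let
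\[
f(x,y)=
\begin{cases}
p_x(y) & \text{if $y\in\dom(p_x)$ and $p_x$ is legal for $f$,}\\
(n,d(x,y)) & \text{otherwise.}
\end{cases}
\]
Whether $p_x$ is legal depends only on finitely many values of $f$ on points of rank less than $n$. If $x$ and $y$ have equal rank, then the second clause applies in either order. So $f$ is well defined. Every legal request is $p_x$ for some $x$, and this $x$ realizes it.

Suppose that all edges of a triangle $\{x,y,z\}$ have color $c$, where $x$ has the largest rank, $n$. Then $c$ has rank at most $n$. If its rank is less than $n$, both edges at $x$ were colored by the first clause. Thus $p_x$ is legal, although $p_x(y)=p_x(z)=f(y,z)$, a contradiction. If its rank is $n$, all three edges were colored by the second clause. Thus $d$ is constant on the triangle, again a contradiction. Hence $f$ is rich.

In case (1), use a computable pairing bijection to identify $C$ with $\omega$ and to write each point as $x=\langle n,i\rangle$. Give $x$ rank $n$. Let $p_x$ be the $i$th request in an effective list if that request involves only ranks less than $n$, and let $p_x$ be empty otherwise. The displayed recursion then computes $f$.
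\end{proof}

\section{The Hanf number is no greater than $\beth_{\ck}$}

A Scott sentence for a computable structure need not lie in $L_{\ck}$. As in \cite{GKS}, we trade it for a sentence describing a back-and-forth system.

\begin{thm}\label{Upper}
Let $\phi$ be a Scott sentence for a hyperarithmetical structure $\A$. If $\phi$ has a model of size $\beth_\alpha$ for each $\alpha<\ck$, then $\phi$ has models of every infinite size.
\end{thm}

\begin{proof}
For each finite tuple $\bar a$ from $\A$, let $\delta_{\bar a}(\bar x)$ be the conjunction of the atomic and negated atomic formulas true of $\bar a$. For non-empty $\bar a$, let $P_{\bar a}$ be a new predicate of the same length, and read $P_\emptyset$ as ``true''. Let $\psi$ be
\[
\bigwedge_{\bar a}\forall\bar x\Bigl[P_{\bar a}(\bar x)\rightarrow
\Bigl(\delta_{\bar a}(\bar x)\wedge\bigwedge_{b\in\A}\exists y\,P_{\bar ab}(\bar x,y)
\wedge\forall y\bigvee_{b\in\A}P_{\bar ab}(\bar x,y)\Bigr)\Bigr].
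\]
This sentence has finite depth and is computable from the atomic diagram of $\A$, so it belongs to $L_{\ck}$.

In a countable model of $\psi$, the maps $\bar a\mapsto\bar c$ for which $P_{\bar a}(\bar c)$ holds form a back-and-forth system, so the reduct to the original vocabulary is isomorphic to $\A$. By L\"{o}wenheim--Skolem, $\psi$ implies $\phi$.

In the other direction, replace each $P_{\bar a}$ in $\psi$ by a formula defining the orbit of $\bar a$ in $\A$. The resulting sentence is true in $\A$, so by L\"{o}wenheim--Skolem it follows from $\phi$. Thus every model of $\phi$ expands to a model of $\psi$.

Therefore $\phi$ and $\psi$ have models of the same sizes, and Theorem \ref{MB}, applied to $\psi$, finishes the proof.
\end{proof}

\section{The Hanf number is no smaller than $\beth_{\ck}$}

The lower bound comes from the following theorem.

\begin{thm}\label{Lower}
For each $\alpha<\ck$, there is a computable relational structure $\A_\alpha$ whose Scott sentence characterizes $\beth_\alpha$. Indices for its vocabulary and atomic diagram can be found effectively from a computable well-ordering of type $\alpha$, and hence from a notation for $\alpha$.
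\end{thm}

We arrange the structure in levels, as in the familiar description of $V_{\omega+\alpha}$ by an incomplete sentence, with colorings in place of membership. Fix $\alpha$. The vocabulary has unary predicates $Q_n$, for $n\in\omega$, and $U_\beta$, for $\beta<\alpha$, and a ternary predicate $F$. For $\beta\le\alpha$, we abbreviate
\[
C_\beta=\bigcup_{n\in\omega}Q_n\ \cup\ \bigcup_{\gamma<\beta}U_\gamma .
\]

\begin{defn}
A \emph{tower} is a structure for this vocabulary in which
\begin{enumerate}
\item the sets $Q_n$ and $U_\beta$ partition the universe, and each $Q_n$ has exactly one element,
\item there are rich colorings $f_\beta:[U_\beta]^2\to C_\beta$, for $\beta<\alpha$, such that $F(x,y,c)$ holds exactly when $x,y$ are distinct points of some $U_\beta$ and $f_\beta(x,y)=c$.
\end{enumerate}
\end{defn}

We write $f$ for the union of the $f_\beta$. The towers are the models of a sentence $\phi_\alpha$ of $\lomegaone$. Indeed, membership in $C_\beta$ is a countable disjunction, and richness is expressed by forbidding monochromatic triangles and saying, for each $\beta<\alpha$ and $k\in\omega$, that the legal requests of size $k$ for $f_\beta$ are realized.

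\begin{lem}\label{Unique}
Any two countable towers $\A$ and $\B$ are isomorphic.
\end{lem}

\begin{proof}
Let $\mathcal{F}$ consist of the finite partial injections $g$ from $\A$ to $\B$ that preserve the unary predicates and satisfy
\[
f(y,z)\in\dom(g)\quad\text{and}\quad g(f(y,z))=f(g(y),g(z))
\]
whenever $y,z\in\dom(g)$ are distinct points of the same $U_\beta$. These maps are partial isomorphisms, the empty map is one of them, and their inverses satisfy the same conditions from $\B$ to $\A$. To see that $\mathcal{F}$ is a back-and-forth system, it is therefore enough to prove the following, by induction on $\beta\le\alpha$.
\begin{quote}
If $g\in\mathcal{F}$ and $x\in C_\beta^{\A}$, then $g$ has an extension $g'\in\mathcal{F}$ with $x\in\dom(g')\subseteq\dom(g)\cup C_\beta^{\A}$.
\end{quote}
For $\beta=0$, we send the element of $Q_n^{\A}$ to the element of $Q_n^{\B}$. At a limit there is nothing new to prove. In passing from $\beta$ to $\beta+1$, we may assume that $x\in U_\beta^{\A}\setminus\dom(g)$. Let $Y=\dom(g)\cap U_\beta^{\A}$. By finitely many uses of the induction hypothesis, extend $g$ so that its domain contains the colors $f(x,y)$ for all $y\in Y$. This adds no point of $U_\beta^{\A}$ to the domain. Now
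\[
g(y)\longmapsto g(f(x,y))\qquad(y\in Y)
\]
is a request for $f_\beta^{\B}$. It is legal, since a violation at $g(y),g(z)$ would make $\{x,y,z\}$ a monochromatic triangle in $\A$. If $x'\in U_\beta^{\B}$ realizes it, then $g\cup\{(x,x')\}\in\mathcal{F}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
We first give a computable tower. Index the predicates $U_\beta$ by the elements of a computable well-ordering $W$ of type $\alpha$. Let $Q_n=\{2n\}$, and for $w\in W$ let $U_w=\{2\langle w,i\rangle+1:i\in\omega\}$. The universe is the union of these sets. The sets $U_w$ and $C_w$ are infinite and computable, uniformly in $w$. Identify each with $\omega$ by listing it in increasing order, and let $f_w$ be the resulting copy of the coloring from Lemma \ref{Rich}(1). This defines a computable tower $\A_\alpha$, uniformly in $W$. By Lemma \ref{Unique}, $\phi_\alpha$ is a Scott sentence for $\A_\alpha$.

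In any tower, Theorem \ref{ER} gives $|C_{\beta+1}|=|C_\beta|+|U_\beta|\le 2^{|C_\beta|}$. Since $C_0$ is countable and we take unions at limits, $|C_\beta|\le\beth_\beta$ for all $\beta\le\alpha$. The universe is $C_\alpha$, so no model of $\phi_\alpha$ is larger than $\beth_\alpha$.

To attain this size, take pairwise disjoint sets $Q_n$ of size $1$ and $U_\beta$ of size $\beth_{\beta+1}$. Then $|C_\beta|=\beth_\beta$ for all $\beta\le\alpha$. For each $\beta<\alpha$, we have $|U_\beta|=2^{|C_\beta|}$, so Lemma \ref{Rich}(2) provides a rich coloring $[U_\beta]^2\to C_\beta$. The result is a tower of size $\beth_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hanf}]
By Theorem \ref{Upper}, both Hanf numbers are at most $\beth_{\ck}$. Given an infinite $\kappa<\beth_{\ck}$, choose $\alpha<\ck$ with $\kappa\le\beth_\alpha$. By Theorem \ref{Lower} and L\"{o}wenheim--Skolem, the Scott sentence of the computable structure $\A_\alpha$ has models of every infinite size below $\kappa$, and none of size greater than $\beth_\alpha$. So neither Hanf number is $\kappa$.
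\end{proof}

\noindent
\textbf{Remark}. Souldatos \cite{So} asked whether $2^\kappa$ is characterized by a Scott sentence whenever the infinite cardinal $\kappa$ is, and he proved that $2^{(\kappa^+)}$ is. A single level of our construction gives a positive answer. Let $\phi$ be a Scott sentence characterizing $\kappa$, and consider the structures consisting of a model $C$ of $\phi$, a disjoint set $U$, and a rich coloring $[U]^2\to C$. They are the models of one sentence of $\lomegaone$. Given two countable ones, fix an isomorphism between their $C$-parts, and use richness to extend it back and forth over the $U$-parts. Thus the sentence is a Scott sentence, and by Theorem \ref{ER} and Lemma \ref{Rich}(2) it characterizes $2^\kappa$.

\end{document}
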